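\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}

\title{On a deformation of the sporadic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the 15 sporadic sequences is the diagonal $A(n;n)$ of a sequence of integer-valued polynomials $A(n;x)$. We prove two-term supercongruences for these polynomials. For the Almkvist--Zudilin numbers, this extends a theorem of Alinquant and Osburn to a one-parameter family, with the optimal modulus at every prime. We also evaluate the error in their congruence modulo $p^{4r}$ in terms of $\zeta_p(3)$.
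\end{abstract}

\maketitle

\section{Introduction}

The 15 sporadic sequences are integer sequences which satisfy Ap\'ery-like three-term recurrences. They consist of Zagier's $\mathbf A,\dots,\mathbf F$ \cite{zag}, the sequences $(\alpha)$, $(\gamma)$, $(\delta)$, $(\epsilon)$, $(\eta)$, $(\zeta)$ of Almkvist and Zudilin \cite{az}, and Cooper's $s_7$, $s_{10}$, $s_{18}$ \cite{cooper1}. Put $\lambda=2$ for $\mathbf B$, $\mathbf C$, $\mathbf E$, $\mathbf F$, $s_{18}$ and $\lambda=3$ for the other ten. The following statement, formerly a conjecture (see \cite{oss}), is now known.

\begin{theorem}\label{known}
If $A(n)$ is a sporadic sequence, $p\ge5$ is prime and $m,r\ge1$, then
\begin{equation}\label{two}
A(mp^r)\equiv A(mp^{r-1})\pmod{p^{\lambda r}}.
\end{equation}
\end{theorem}

It was proved one sequence or family at a time; see \cite{ao} for the history. The last case was
\[
A_\delta(n)=\sum_{j}(-1)^j3^{n-3j}\binom n{3j}\binom{n+j}{n}\frac{(3j)!}{j!^3}.
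\]
Here Amdeberhan and Tauraso \cite{at} treated $r=1$, Straub \cite{straub} reached the modulus $p^{2r}$, and Alinquant and Osburn \cite{ao} proved \eqref{two}. The latter also obtained the moduli $3^{3r}$ at $p=3$ and, for $r\ge2$, $2^{2r}$ at $p=2$. Our aim is to add a free parameter to their theorem and to determine its error term.

Write $q=e^{2\pi i\tau}$, $D=q\,d/dq$ and $\eta_j=\eta(j\tau)$, and let $E_w$ be the Eisenstein series of level one and weight $w$ with constant term $1$. Every sporadic sequence has a parametrization $F=\sum A(n)t^n$, where $t\in q+q^2\Z[[q]]$ is a modular function and $F$ is a modular form of weight $1$ or $2$ \cite{cooper2}. Define integer-valued polynomials $A(n;x)$ by
\begin{equation}\label{def}
\sum_{n\ge0}A(n;x)q^n=G\cdot\Bigl(\frac qt\Bigr)^x,\qquad G:=F\,\frac{Dt}{t}.
\end{equation}
Lagrange inversion gives $A(n;n)=A(n)$. For the sequence $(-1)^nA_\delta(n)$ we have
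\begin{equation}\label{tF}
t=\frac{\eta_3^4\eta_6^4}{\eta_1^4\eta_2^4},\qquad F=\frac{\eta_1^3\eta_2^3}{\eta_3\eta_6},
\end{equation}
and we call the polynomials $Z(n;x)$. Explicitly (see \eqref{eis}), $Z(n;x)$ is the coefficient of $q^n$ in
\[
\frac{E_4(\tau)-4E_4(2\tau)-81E_4(3\tau)+324E_4(6\tau)}{240}\prod_{3\nmid j}(1-q^j)^{4x}(1-q^{2j})^{4x}.
\]
Thus $Z(1;x)=1-4x$, $Z(2;x)=5-14x+8x^2$ and $Z(n;n)=(-1)^nA_\delta(n)$. We have three main results.

\begin{theorem}\label{main}
For every odd prime $p$, all integers $m,r\ge1$ and all $x\in\Z_p$,
\begin{equation}\label{Zcong}
Z(mp^r;xp^r)\equiv Z(mp^{r-1};xp^{r-1})\pmod{p^{3r}}.
\end{equation}
For $p=2$ the same holds modulo $2^{3r-1}$. These moduli are optimal for every $p$ and every $r$.
\end{theorem}

The theorem of \cite{ao} is the case $x=m$. In that case we can go further. For $p\ge5$ let $\zeta_p(3)\in\Z_p$ be the limit of $-B_w/w$ along $w=(p-1)p^i-2$, where $B_w$ is the Bernoulli number. By Kummer's congruences, $\zeta_p(3)\equiv B_{p-3}/3\pmod p$.

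\begin{theorem}\label{next}
Let $p\ge5$ be prime, let $m,r\ge1$ and put $n=mp^{r-1}$. Then
\[
A_\delta(pn)\equiv A_\delta(n)+\tfrac12\zeta_p(3)\,(pn)^3\bigl(39A_\delta(n-1)-A_\delta(n)\bigr)\pmod{p^{4r}}.
\]
Consequently,
\begin{equation}\label{three}
A_\delta(mp^{r+1})-(1+p^3)A_\delta(mp^r)+p^3A_\delta(mp^{r-1})\equiv0\pmod{p^{4r+3}}.
\end{equation}
For any given $r$, the congruence \eqref{two} for $A_\delta$ holds modulo $p^{3r+1}$ for all $m$ if and only if $p\mid B_{p-3}$.
\end{theorem}

The proof applies to all 15 sequences at the primes $p\ge5$ not dividing the level.

\begin{theorem}\label{all}
Let $A(n)$ be a sporadic sequence and $p\ge5$ a prime, with $p\ne5$ for $\mathbf D$, $(\eta)$, $s_{10}$ and $p\ne7$ for $s_7$. Let $m,r\ge1$ and $x\in\Z_p$. If the sequence is not $\mathbf A$ or $\mathbf D$, then
\[
A(mp^r;xp^r)\equiv A(mp^{r-1};xp^{r-1})\pmod{p^{\lambda r}}.
\]
For $\mathbf A$ and $\mathbf D$ this holds modulo the ideal $\bigl(p^{3r},(m-x)^2p^{2r}\bigr)$ of $\Z_p$.
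\end{theorem}

Setting $x=m$ gives a common proof of Theorem \ref{known}, apart from the four excluded pairs of a sequence and a prime, which we do not treat. The lack of a general framework for Theorem \ref{known} was pointed out in \cite{ao}. In ours, the congruences come from the vanishing of a space of cusp forms.

Section 2 contains the two main tools: a comparison of two lifts of Frobenius (Proposition \ref{frob}) and an identity of $q$-series derived from it (Proposition \ref{key}). Section 3 proves Theorems \ref{main}--\ref{all} for $p\ge5$, and Section 4 deals with the primes $2$ and $3$. Section 5 gives a supercongruence modulo $p^{5r}$ and reduces a conjecture of Cooper on a four-term recurrence to a finite check.

We close with three remarks on earlier work. First, the closest precedent is due to Shvets \cite{shvets}. On the way to a congruence modulo $p^{4r}$ for the coefficients of ${}_2F_1(\frac13,\frac13;1;27z)^3$, he uses Hecke operators to prove what is, in our notation, the analogue of \eqref{Zcong} for that sequence. Our argument at $p=2$ uses Hecke operators in a related way. Second, Bernoulli corrections to \eqref{two} were predicted by Z.-H. Sun \cite{sun}. Liu \cite{liu} proved such corrections modulo $p^{3r+1}$ for a family of binomial sums which covers $\mathbf A$, $\mathbf D$, $(\gamma)$, $(\epsilon)$, $s_7$, $s_{10}$. Pineda Montoya \cite{pm} found the error modulo $p^{2r+1}$ for $\mathbf B$, $\mathbf C$, $\mathbf E$, $\mathbf F$. He also extended Theorem \ref{known} to the logarithmic solutions of the differential equations, and the exponent $3r-1$ for $(\delta)$ at $p=2$ appears there too. Third, transferring congruences between expansions in $t$ and in $q$ goes back to Stienstra and Beukers \cite{sb}, and Proposition \ref{frob}(i) is in essence Scholl's mechanism \cite{scholl} for Atkin--Swinnerton-Dyer congruences.

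\section{Preliminaries}

From now on all congruences are $p$-adic, so only the power of $p$ in a modulus matters.

Let $k\ge1$, $L\ge3$ and $\Gamma(L)\subseteq\Gamma'\subseteq\SL_2(\Z)$. Let $\Gamma\subset\SL_2(\mathbb R)$ contain $\Gamma'$ as a normal subgroup of finite index and consist of real multiples of matrices in $\mathrm{GL}_2^+(\Z[1/L])$. If $k$ is odd, we require $\Gamma=\Gamma'$. Let $\chi:\Gamma/\Gamma'\to\{\pm1\}$ be a character. We call a pair $(t,G)$ \emph{admissible} if:
\begin{itemize}
\item $S_{k+2}(\Gamma,\chi)=0$;
\item $G\in1+q\Z[[q]]$ lies in $M_{k+2}(\Gamma,\chi)$ and vanishes at the cusps which are not $\Gamma$-equivalent to $\infty$;
\item $t\in q+q^2\Z[[q]]$ is a modular function for $\Gamma$ without zeros in the upper half-plane $\HH$, and either $t$ has no poles in $\HH$ (\emph{type I}) or $\Gamma$ has only one cusp (\emph{type II}).
\end{itemize}
Put $u=1/t$. A prime $p$ is \emph{good} if $p\ge k+3$, if $p\nmid|\SL_2(\Z/L\Z)|\,[\Gamma:\Gamma']$ and if, in type II, the nonzero critical values of $u$ on $\HH$ are $p$-adic units. In this section we fix an admissible pair and a good prime.

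Let $\W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and embed $\overline{\mathbb Q}$ in an algebraic closure of $\W[1/p]$. Let $X$ be the modular curve of $\Gamma(L)$ over $\W$, let $Y$ be the complement of the cusps, and let $\omega$ be the Hodge bundle. We regard $X$ and its open subsets as $p$-adic formal schemes, which does not change the coherent cohomology of $X$. We use the $q$-expansion principle \cite{katz} freely. It shows that $u$ is a function on $Y$. At each cusp, $u$ is a power of $q^{1/L}$ times a unit of $\W[[q^{1/L}]]$: in type I because $t$ is also a function on $Y$, and in type II because all cusps are equivalent.

\begin{lemma}\label{etale}
The zeros of $u$ on $Y$, taken without multiplicity, form a disjoint union $P$ of $\W$-points.
\end{lemma}

\begin{proof}
In type I, $P$ is empty. In type II, suppose that a residue disc contains $j\ge1$ distinct zeros, of total multiplicity $e$. Since $u=q^{-1}+\cdots$, neither $u$ nor $du$ vanishes identically modulo $p$. Hence $du$ has at least $e-1$ zeros in the disc. The corresponding critical values are not units, so they are $0$. Thus $du$ has exactly $e-j$ zeros there, and $j=1$. The zero is unique in its disc, so it is defined over $\W$.
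\end{proof}

Let $X^\circ$ be $X$ with the supersingular points and $P$ removed, and put $Y^\circ=Y\cap X^\circ$. On the ordinary locus $Y^{\rm ord}$, division by the canonical subgroup gives a lift $\sigma_0$ of Frobenius and an operator $V$ on sections of $\omega^w$. At every cusp, $V$ acts by $q^{1/L}\mapsto q^{p/L}$ and by Frobenius on $\W$.

For $w\equiv k\pmod2$, the group $\Gamma/\Gamma'$ acts on the $\Gamma'$-invariant sections of $\omega^w$ over $Y$, $X^\circ$ and $Y^\circ$. Indeed, each expansion of $f|\gamma$ has the form $(a/d)^{w/2}f_0((a\tau+b)/d)$, where $f_0$ is an expansion of $f$ and $a$, $d$ are integers prime to $p$. So integrality is preserved, and $E_{p-1}|\gamma\equiv\pm E_{p-1}\pmod p$. As $(a/d)^{w/2}$ is rational, the action commutes with $V$.

Let $\Pi$ be the projector which averages over $\Gamma'/\Gamma(L)$ and then takes the $\chi$-component. It commutes with $V$ and with multiplication by $u$. By Bol's identity, it also commutes with $D^{k+1}:\omega^{-k}\to\omega^{k+2}$. Put
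\[
\cM=\Pi\,H^0\bigl(X,\omega^{k+2}((k+1)P)\bigr).
\]

\begin{lemma}\label{coh}
\begin{enumerate}
\item[(i)] $\Pi\,\omega^{-k}(Y^\circ)=\Pi\,\omega^{-k}(Y)\oplus\Pi\,\omega^{-k}(X^\circ)$.
\item[(ii)] If the polar parts along $P$ and the constant terms at all cusps of $R\in\cM$ are divisible by $p^a$, then $R\in p^a\cM$.
\item[(iii)] A section of $\omega^{-k}$ over $X^\circ$ with constant $q$-expansion is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega^{-k}$ has negative degree, $H^0(X,\omega^{-k})=0$ and $H^1(X,\omega^{-k})$ is free over $\W$. The latter is dual to the cusp forms of weight $k+2$, so $\Pi$ kills it. The affine cover $X=Y\cup X^\circ$ now gives (i).

The sheaf of cusp forms $\Omega^1_X\otimes\omega^k$ has $H^1=0$, so polar parts and constant terms on $X$ can be prescribed at will. In (ii) we may therefore write $R=p^aR'+f$ with $R'$ integral and $f$ a cusp form. Then $R=p^a\Pi R'$.

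If (iii) failed, then $1$ would be the expansion of a section of $\omega^{-k}$. Modulo $p$ this forces $p-1\mid k$ \cite[Section 4.4]{katz}, whereas $0<k<p-1$.
\end{proof}

We turn to the two main tools.

\begin{proposition}\label{frob}
Let $P'\supseteq P$ be a finite disjoint union of $\W$-points of $Y$. There are additive maps $\Phi:\omega^{k+2}(Y)\to\omega^{k+2}(Y)$ and $K:\omega^{k+2}(Y)\to\omega^{-k}(Y^{\rm ord})$, commuting with the stabilizer of $P'$ in $\SL_2(\Z/L\Z)$, such that for all $f$ and all $n\ge0$, with $N=pn$:
\begin{enumerate}
\item[(i)] $Vf=\Phi f+D^{k+1}Kf$;
\item[(ii)] $\Phi(fu^n)\in u^N\omega^{k+2}(Y)$;
\item[(iii)] $K(fu^n)\equiv u^NKf\pmod N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall some standard facts; see \cite[Appendices 1 and 2]{katz}, \cite{dwork} and \cite{scholl}. Let $\cH$ be the $k$th symmetric power of $H^1_{\rm dR}$ of the universal elliptic curve over $Y$, with its connection $\nabla$ and Hodge filtration. Then $\Fil^k\otimes\Omega^1=\omega^{k+2}$ and $\cH/\Fil^1=\omega^{-k}$. As $p>k$, the Kodaira--Spencer isomorphism gives
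\[
\cH\otimes\Omega^1=\omega^{k+2}\oplus\nabla\Fil^1 .
\]
The projection $\pi$ onto the first summand is a differential operator of order at most $k$. It satisfies $\pi\nabla\xi=\pm D^{k+1}\bar\xi/k!$, where $\bar\xi$ is the image of $\xi$ in $\omega^{-k}$.

Each lift $\sigma$ of Frobenius gives a horizontal $\sigma$-linear map $\varphi_\sigma$ on $\cH$ with $\varphi_\sigma(\Fil^j)\subseteq p^j\cH$. We extend it by $\varphi_\sigma(\xi\,dy)=\varphi_\sigma(\xi)\,d\sigma(y)$. On $\omega^{k+2}$ it is then divisible by $p^{k+1}$, and $\varphi_{\sigma_0}=p^{k+1}V$. Let $y$ be a local coordinate, $\partial=\nabla_{d/dy}$ and $\varepsilon=\sigma_0(y)-\sigma(y)$, so that $p\mid\varepsilon$. Taylor's formula reads
\begin{equation}\label{taylor}
\varphi_{\sigma_0}(\xi)=\sum_{j\ge0}\frac{\varepsilon^j}{j!}\varphi_\sigma(\partial^j\xi).
\end{equation}

We choose $\sigma$ on all of $Y$ such that $\sigma(y)\in y^p(1+p\mathcal O_Y)$ for every local equation $y$ of $P'$. Such lifts exist locally. The local extensions of such a lift from modulus $p^i$ to $p^{i+1}$ form a torsor under a coherent sheaf on an affine curve, so a global extension exists. The stabilizer of $P'$ has order prime to $p$. By averaging at each step, we can make $\sigma$ commute with it.

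On $Y^{\rm ord}$ define
\[
\kappa(\xi\,dy)=\sum_{j\ge1}\frac{\varepsilon^j}{j!}\varphi_\sigma(\partial^{j-1}\xi).
\]
This is the integral of $\xi\,dy$ from $\sigma$ to $\sigma_0$. More precisely, it comes from the unique primitive on the divided power neighbourhood of the diagonal which vanishes on the diagonal, and so it is independent of $y$. Differentiating termwise and using \eqref{taylor}, we get
\[
\nabla\kappa(\xi\,dy)=\varphi_{\sigma_0}(\xi)\,d\varepsilon+\bigl(\varphi_{\sigma_0}(\xi)-\varphi_\sigma(\xi)\bigr)d\sigma(y)=(\varphi_{\sigma_0}-\varphi_\sigma)(\xi\,dy).
\]
Now let $f=\xi\,dy$ with $\xi\in\Fil^k$. Then
\begin{equation}\label{leib}
\kappa(fu^n)=\sum_{j\ge1}\sum_{i=0}^{j-1}\binom{j-1}{i}\sigma(\partial^iu^n)\cdot\frac{\varepsilon^j}{j!}\varphi_\sigma(\partial^{j-1-i}\xi).
\end{equation}
We have $\partial^{j-1-i}\xi\in\Fil^{k+1+i-j}$. So the factor after the dot is divisible by $p^{k+1+i}$ if $j<p$. If $j\ge p$, it is divisible by $p^j/j!$, hence by $p^{p-1}$ and by $p^{k+2}$. We may thus set
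\[
\Phi f=p^{-k-1}\pi\varphi_\sigma f,\qquad Kf=\pm p^{-k-1}\,\overline{\kappa f}/k!,
\]
and (i) holds.

For $i\ge1$ we have $n\mid\partial^iu^n$, so these terms of \eqref{leib} are divisible by $Np^{k+1}$. The terms with $i=0$ add up to $\sigma(u)^n\kappa f$, and $\sigma(u)^n\equiv u^N\pmod N$. This proves (iii).

Finally, near a point of $P$ with local equation $y$, the function $\sigma(u)$ is a unit times $u^p$, and $d\sigma(y)$ is divisible by $py^{p-1}$. So $p^{-k-1}\varphi_\sigma(fu^n)$ is divisible by $u^Ny^{p-1}$. Since $\pi$ has order at most $k\le p-1$, we obtain (ii).
\end{proof}

\begin{proposition}\label{key}
For $n\ge0$ and $N=pn$ there are $h_n\in\Pi\,\omega^{-k}(X^\circ)$ and $R_n\in\cM$ such that
\begin{equation}\label{id}
Gu^N-V(Gu^n)=D^{k+1}(h_nu^N)-R_nu^N .
\end{equation}
Here $R_0=0$, and the constant terms of $R_n$ are divisible by $N^{k+1}$. Moreover, there is an $R\in\cM$, independent of $n$, with the following properties.
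\begin{enumerate}
\item[(i)] In type I, $R_n\equiv(-N)^{k+1}R\pmod{N^{k+2}}$, and $R$ has the same constant terms as $(Dt/t)^{k+1}h_0$.
\item[(ii)] In type II, $R_n\equiv NR\pmod{N^2}$, and $R$ vanishes at the cusps.
\item[(iii)] In type II, suppose that $k=2$, that $\chi\ne1$, that $G\in\Z_p\cdot\Pi E_4$, and that the poles of $t$ are elliptic points of $\Gamma'$, all of the same order. Then we may take $R=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $G^*\in\omega^{k+2}(X)$ with $\Pi G^*=G$, for instance $G^*=G$. By Lemma \ref{coh}(i), we can write
\[
\Pi\bigl(u^{-N}K(G^*u^n)\bigr)=g_n-h_n,\qquad g_n\in\Pi\,\omega^{-k}(Y),\quad h_n\in\Pi\,\omega^{-k}(X^\circ).
\]
As the sum in that lemma is direct, Proposition \ref{frob}(iii) gives
\begin{equation}\label{lip}
g_n\equiv g_0,\qquad h_n\equiv h_0\pmod N.
\end{equation}
Let $\cD_N=u^{-N}\circ D^{k+1}\circ u^N$. Locally it arises from $D^{k+1}$ on replacing $d/dy$ by $d/dy+Nu'/u$. Hence $\cD_N=D^{k+1}+N\cD'+\cdots$ is a polynomial in $N$. Its coefficients are integral operators which lower the order along $P$ by at most $k+1$. By Proposition \ref{frob}(i), on $Y^\circ$ we have
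\begin{equation}\label{glue}
u^{-N}V(Gu^n)-G+\cD_Nh_n=\Pi\bigl(u^{-N}\Phi(G^*u^n)\bigr)-G+\cD_Ng_n .
\end{equation}
The left side is regular on $X^\circ$. By Proposition \ref{frob}(ii), the right side is regular on $Y$ except for the poles of $\cD_Ng_n$ along $P$. So the two sides define an element $R_n\in\cM$, and \eqref{id} holds.

The section $u^{-N}V(Gu^n)-G$ vanishes at $\infty$, and so at all equivalent cusps. It vanishes at the remaining cusps because $G$ does. Hence $R_n$ has the constant terms of $(-N)^{k+1}(Dt/t)^{k+1}h_n$. Its polar parts are those of $(\cD_N-D^{k+1})g_n$, which by \eqref{lip} agree with those of $N\cD'g_0$ modulo $N^2$.

We now apply Lemma \ref{coh}(ii) and \eqref{lip}. They show that $R_0=0$, and that for $n\ge1$ the quotient $R_n/(-N)^{k+1}$ in type I, or $R_n/N$ in type II, lies in $\cM$. They also show that this quotient has a limit $R$ as $n\to0$ in $\Z_p$, and that it is congruent to $R$ modulo $N$. This proves (i) and (ii).

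For (iii), let $G^*$ be a multiple of $E_4$ and let $P'$ be the divisor of $E_4E_6$, whose zeros are simple modulo $p$. Then $KG^*$ has level one. As $S_4(\SL_2(\Z))=0$, the proof of Lemma \ref{coh}(i) splits $KG^*$ already at level one. Thus $g_0$ is a $p$-adic limit of linear combinations of forms $\Pi g$, with $g$ weakly holomorphic of weight $-2$ and level one.

Let $\tau_0$ be a pole of $t$ and $\gamma\in\Gamma$. Then $\tau_0$ and $\gamma\tau_0$ are $\SL_2(\Z)$-equivalent elliptic points, and $g$ vanishes at both. Therefore
\[
(g|\gamma)(\tau_0)=0,\qquad (g|\gamma)'(\tau_0)=g'(\gamma\tau_0)=g'(\tau_0).
\]
Since $\chi\ne1$, the form $\Pi g$ vanishes at $\tau_0$ to order at least $2$. A form of weight $-2$ on $\Gamma'$ has order $\equiv1\pmod e$ at an elliptic point of order $e$, so the order is at least $3$. Hence $\cD'g_0$ has no poles, and $R=0$.
\end{proof}

Define $A(n;x)$ from $t$ and $G$ as in \eqref{def}. For an integer $x\ge0$, put
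\[
n=xp^{r-1},\qquad N=xp^r,\qquad M=(m-x)p^r.
\]
The coefficient of $q^M$ in \eqref{id} is
\begin{equation}\label{coef}
A(mp^r;xp^r)-A(mp^{r-1};xp^{r-1})=M^{k+1}[q^M](h_nu^N)-[q^M](R_nu^N).
\end{equation}
Congruences for the left side extend to $x\in\Z_p$ by continuity. We therefore assume in all proofs below that $x$ is a nonnegative integer. Proposition \ref{key}(i) now gives the following.

\begin{corollary}\label{typeI}
For an admissible pair of type I, a good prime $p$, integers $m,r\ge1$ and $x\in\Z_p$, we have
\[
A(mp^r;xp^r)\equiv A(mp^{r-1};xp^{r-1})\pmod{p^{(k+1)r}}.
\]
\end{corollary}

\section{Proofs of Theorems \ref{main}--\ref{all} for $p\ge5$}

Replacing $A(n)$ by $(-1)^nA(n)$ changes $q$ to $-q$ and multiplies $A(n;x)$ by $(-1)^n$. This is harmless for odd $p$, so we may use the signs of \cite[Table 1]{cooper2}.

\begin{lemma}\label{adm}
The pair $(t,G)$ is admissible for each sporadic sequence, and the primes allowed in Theorem \ref{all} are good. It has type I with $k=1$ for Zagier's sequences, type I with $k=2$ for those of Almkvist and Zudilin, and type II with $k=2$ for Cooper's. In the last case, $\cM=\W G+\W tG$.
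\end{lemma}

\begin{proof}
By \cite[Section 2]{cooper2}, each of Zagier's sequences is parametrized by a Hauptmodul $z$ and a form $f$ of weight one, with
\[
Dz/z=f^2(1-az-cz^2)
\]
for certain integers $a$, $c$. The group is $\Gamma_1(5)$, or the kernel of the character of $f$ in $\Gamma_0(L)$ with $L\in\{6,8,9\}$. It has no elliptic points, and its cusps are $z=0$, $z=\infty$ and the roots of $1-az-cz^2$. So the only zero of $f$ is a simple one at $z=\infty$. Hence $G=f^3(1-az-cz^2)$ has simple zeros at the three cusps with $z\ne0$, and no other zeros. A cusp form of weight $3$ divided by $G$ has no poles and vanishes at $z=0$, so it is zero.

By \cite[Section 3]{cooper2}, the next six sequences are given by
\[
t=\frac z{1-az-cz^2},\qquad F=\frac{Dz}z,\qquad G=f^4(1+cz^2)(1-az-cz^2).
\]
Take $\Gamma'=\Gamma_1(5)$ or $\Gamma_0(L)$. The involution $z\mapsto-1/(cz)$ fixes $t$ and negates $F$. It is induced by an element of $\Gamma_0(5)$ or by an Atkin--Lehner involution. We adjoin this element to get $\Gamma$, and let $\chi$ be $-1$ on it. The form $G$ vanishes at the poles of $t$, and the other cusps are equivalent to $\infty$. The space $S_4(\Gamma')$ is spanned by $f^4z(1-az-cz^2)=tF^2$, which is $\Gamma$-invariant. So $S_4(\Gamma,\chi)=0$.

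For $s_L$ with $L=7,10,18$, both $t$ and the holomorphic form $F$ are modular for $\Gamma'=\Gamma_0(L)$. By \cite{cooper1,cooper2}, $(Dt/t)^2=F^2B(t)$, where $B(t)$ is, respectively,
\[
(1+t)(1-27t),\qquad(1+4t)(1-16t),\qquad(1-12t)(1-16t).
\]
Also, with $e=3,4,4$, the form $F^et^{e-1}$ equals $(\eta_1\eta_7)^6$, $(\eta_1\eta_2\eta_5\eta_{10})^4$, $(\eta_3\eta_6)^8$. It follows that $t$ has no zeros in $\HH$ and that its poles have order $e$. At these poles $G$ has order $e-2$. Over the roots of $B$, the map $t$ has ramification index $2$ and $G$ has simple zeros. Elsewhere in $\HH$, $t$ is unramified and $G\ne0$.

For $L=7,10$, the function $t$ is a Hauptmodul for the extension $\Gamma$ of $\Gamma_0(L)$ by all Atkin--Lehner involutions, and this group has one cusp. For $L=18$ we have
\[
t=\frac z{1+14z+z^2},\qquad z=\Bigl(\frac{\eta_2\eta_3^2\eta_{18}}{\eta_1\eta_6^2\eta_9}\Bigr)^6 .
\]
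The curve $X_0(18)$ has genus zero and no elliptic points, and $z$ has a simple zero or pole at each of its eight cusps. So $z$ has degree $4$. It is totally ramified over the roots of $1+14z+z^2$, hence is a cyclic cover. The involution $z\mapsto1/z$ interchanges the two branch points and therefore lifts. Thus $t$ is the quotient map by a group of order $8$ which permutes the cusps transitively. This group is $\Gamma/\Gamma_0(18)$ for a subgroup $\Gamma$ of the normalizer of $\Gamma_0(18)$. The normalizer is generated over $\Gamma_0(18)$ by the Atkin--Lehner involutions and $\tau\mapsto\tau+1/3$ \cite{al}, so $\Gamma$ has the required form.

In all three cases $F^2$ is $\Gamma$-invariant, and we let $\chi$ be the character of $F$. By the orders found above, an element of $\cM$ divided by $G$ is a polynomial in $t$ of degree at most one, and $tG$ has poles. Hence $\cM=\W G+\W tG$ and $S_4(\Gamma,\chi)=0$. The assertion on good primes follows from the values of $L$ and the roots of $B$.
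\end{proof}

The next divisibility is known, and is usually credited to Bogner. We include a short proof.

\begin{lemma}\label{div}
For $s_7$, $s_{10}$, $s_{18}$ and $p\ge5$, we have $A(n)\in(n+1)\Z_p$.
\end{lemma}

\begin{proof}
We use the binomial sums of \cite{cooper1} and the identity
\begin{equation}\label{bin}
(l+1)\binom ln=(n+1)\binom{l+1}{n+1}.
\end{equation}
Let $p^s$ exactly divide $n+1$, with $s\ge1$. For $s_7$ the summand is $\binom nj^2\binom{n+j}j\binom{2j}n$. Both $j\binom{n+j}j$ and $(2j+1)\binom{2j}n$ are multiples of $n+1$. As $j$ and $2j+1$ are coprime, so is the summand.

For $s_{10}$ the summand is $\binom nj^4$. Put $n'=(n+1)/p-1$. By \cite[Lemma 2.4]{oss}, $\binom nj\equiv\pm\binom{n'}{\lfloor j/p\rfloor}\pmod{p^s}$. So $A(n)\equiv pA(n')\pmod{p^s}$, and we conclude by induction on $s$.

For $s_{18}$ the summand, for $0\le j\le n/3$, is
\[
(-1)^j\binom nj\binom{2j}j\binom{2n-2j}{n-j}\left[\binom{2n-3j-1}n+\binom{2n-3j}n\right].
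\]
If $p\mid2j+1$, then $2n-3j$ and $2n-3j+1$ are units, and \eqref{bin} applies. Otherwise, for $1\le i\le s$, the residues of $j$ and $n-j$ modulo $p^i$ are distinct and have sum $p^i-1$. One of them thus exceeds $p^i/2$. By Legendre's formula, $p^s$ divides $\binom{2j}j\binom{2n-2j}{n-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Lemma \ref{adm} and Corollary \ref{typeI} settle $\mathbf B$, $\mathbf C$, $\mathbf E$, $\mathbf F$ and the six sequences of Almkvist and Zudilin.

For $\mathbf A$ and $\mathbf D$, by \eqref{coef} it suffices to show that $R=0$ in Proposition \ref{key}(i). So we must show that $h_0$ vanishes at the zero and at the pole of $t$. These are the cusps $\infty$ and $1/3$ for $\mathbf A$, where $L=6$, and $\infty$ and $2/5$ for $\mathbf D$, where $L=5$. Each has the form $a/c$ with $L\mid2c$.

The form $G$ is the Eisenstein series for $\Gamma_1(L)$ attached to $\infty$. Hence
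\[
G=1+\sum_{d,e\ge1}\psi(d)d^2q^{de},
\]
where $\psi$ is odd of period $L$; here $(\psi(1),\psi(2))$ is $(-1,-1)$ or $(-2,-1)$, respectively. For odd $w\ge3$, the series $H_w=\sum_{d,e\ge1}\psi(d)e^{w-1}q^{de}$ is a constant multiple of $\sum_{(i,j)\ne(0,0)}\psi(i)(i\tau+j)^{-w}$. Its constant term at $a/c$ is a multiple of $\sum_{j\ge1}\psi(jc)j^{-w}$, which is zero when $L\mid2c$.

Along $w=(p-1)p^i-1$, the sections $H_w/E_{p-1}^{p^i}$ converge in $\omega^{-1}(X^\circ)$ to
\[
H=\sum_{p\nmid e}\psi(d)e^{-2}q^{de}.
\]
We have $D^2H=G-VG=D^2h_0$, so $h_0=H$ by Lemma \ref{coh}(iii). Thus $h_0$ vanishes at both cusps.

It remains to treat Cooper's sequences. For $s_7$ and $s_{10}$, the poles of $t$ have stabilizers of order $3$ and $4$ in $\Gamma/\{\pm1\}$. So they are elliptic points of $\Gamma_0(L)$, of order $3$ and $2$ respectively. On the Atkin--Lehner involutions we have $\chi(W_7)=-1$ for $s_7$, and $\chi(W_2)=1$, $\chi(W_5)=-1$ for $s_{10}$. Comparing constant terms gives $\Pi E_4=-24G$ and $\Pi E_4=-30G$. Hence Proposition \ref{key}(iii) applies to these two sequences. In all three cases we obtain
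\[
R_n=(\rho_0+\rho_1t)G,\qquad\rho_0\equiv0\pmod{N^3},\qquad\rho_1\equiv0\pmod{N^{\lambda-1}}.
\]
By Lemma \ref{div}, $tG=DI$ with $I=\sum_jA(j)t^{j+1}/(j+1)\in\Z_p[[q]]$. Therefore
\[
[q^M](tGu^N)=M[q^M](Iu^N)+N[q^M](Iu^NDt/t)\equiv0\pmod{p^r}.
\]
So the right side of \eqref{coef} is divisible by $p^{\lambda r}$.
\end{proof}

For $\mathbf A$ and $\mathbf D$ the modulus $p^{3r}$ cannot hold for all $x$, because $A(p;0)-A(1;0)=\psi(p)p^2$.

\begin{proof}[Proof of Theorem \ref{next}]
We use \eqref{tF}. Here $\Gamma$ is generated by $\Gamma_0(6)$ and $W_2$, and $\chi(W_2)=-1$. The involution $W_3$ interchanges the two cusps of $\Gamma$, and $t|W_3=1/(81t)$. Put $E(\tau)=(E_4(\tau)-4E_4(2\tau))/240$. The space $M_4(\Gamma,\chi)$ has the two bases $G$, $tG$ and $E(\tau)$, $E(3\tau)$. Since $G=1+q+\cdots$, we find
\begin{equation}\label{eis}
G=E(\tau)-81E(3\tau),\qquad tG=E(\tau)-E(3\tau).
\end{equation}
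In particular, $G|W_3=-9tG$ and $(tG)|W_3=-G/9$.

Serre's Eisenstein series of weight $-2$ \cite{serre} is
\[
\mathcal E(\tau)=\tfrac12\zeta_p(3)+\sum_{d\ge1}\sum_{p\nmid e}e^{-3}q^{de}.
\]
It satisfies $D^3\mathcal E=(E_4-VE_4)/240$. Since $D^3h_0=G-VG$, Lemma \ref{coh}(iii) and \eqref{eis} give
\begin{align*}
h_0&=\mathcal E(\tau)-\tfrac12\mathcal E(2\tau)-3\mathcal E(3\tau)+\tfrac32\mathcal E(6\tau),\\
h_0|W_3&=-9\bigl(\mathcal E(\tau)-\tfrac12\mathcal E(2\tau)-\tfrac1{27}\mathcal E(3\tau)+\tfrac1{54}\mathcal E(6\tau)\bigr).
\end{align*}
The constant terms are $-\frac12\zeta_p(3)$ and $-\frac{13}6\zeta_p(3)$. As $W_3$ negates $Dt/t$, Proposition \ref{key}(i) yields
\[
R=-\tfrac12\zeta_p(3)(1+39t)G.
\]
Write $Z(n)=(-1)^nA_\delta(n)$. The constant term of \eqref{id} now reads
\begin{equation}\label{almost}
Z(N)-Z(n)\equiv-\tfrac12\zeta_p(3)N^3\bigl(Z(N)+39Z(N-1)\bigr)\pmod{N^4}.
\end{equation}
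By \eqref{eis}, $tG-V(tG)\in D\Z_p[[q]]$. Also $Du^N\equiv0$ and $u^N\equiv Vu^n\pmod N$. Hence
\[
Z(N-1)=[q^0](tGu^N)\equiv[q^0]V(tGu^n)=Z(n-1)\pmod N.
\]
Since $Z(N)\equiv Z(n)\pmod N$ as well, the last factor in \eqref{almost} is unchanged modulo $N$ when $N$ is replaced by $n$. This gives the first assertion.

To get \eqref{three}, subtract $p^3$ times the first assertion for $n$ from the same assertion for $pn$. Finally, taking $m=1$ gives
\[
A_\delta(p^r)-A_\delta(p^{r-1})\equiv18\zeta_p(3)p^{3r}\equiv6B_{p-3}\,p^{3r}\pmod{p^{3r+1}},
\]
and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p\ge5$, and of optimality]
The congruence is a case of Theorem \ref{all}. By \eqref{eis}, the difference $Z(p^r;0)-Z(p^{r-1};0)$ equals $p^{3r}$ for $p\ge5$, equals $-2\cdot3^{3r}$ for $p=3$, and equals $2^{3r-1}$ for $p=2$. So no modulus can be increased.
\end{proof}

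\section{The primes $2$ and $3$}

These primes divide the level and need separate arguments. We keep $t$, $F$, $G$ as in \eqref{tF} and \eqref{eis}. On Laurent series, $V$ is the substitution $q\mapsto q^p$, and $U\sum a_jq^j=\sum a_{pj}q^j$.

\begin{proof}[Proof of Theorem \ref{main} for $p=3$]
The function $v=\eta_9\eta_{18}/(\eta_1\eta_2)$ is a Hauptmodul for the extension of $\Gamma_0(18)$ by $W_2$. On this curve the only pole of $t$ is a triple one, at the pole of $v$. Put $y=3v$ and $Q=1+y+y^2$. Comparing $v=q+q^2+3q^3+\cdots$ with $t=q+4q^2+18q^3+\cdots$ gives $t=vQ$. The eta quotients then show that
\[
Vt=v^3/Q,\qquad VF=FQ.
\]
Put $s=3t=yQ$. When a Laurent series $g$ is expanded in the series $Gt^l$, the coefficient of $Gt^l$ is $[q^0](gt^{-l}/F)$. For $g=U(Gu^{3n}s^j)$ and $l=i-n$, this coefficient is
\[
[q^0]\bigl(Gu^{3n}s^j\,V(t^{n-i}/F)\bigr)=\operatorname{Res}\bigl(v^{-3i}Q^{i-1-4n}s^{j-1}\,ds\bigr).
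\]
Therefore, for $n,j\ge0$,
\begin{equation}\label{U3}
\begin{gathered}
U(Gu^{3n}s^j)=Gu^n\sum_{i\ge0}9^ic_n(i,j)s^i,\\
c_n(i,j)=[y^{3i-j}]\,(1+2y+3y^2)Q^{i+j-2-4n}.
\end{gathered}
\end{equation}
We have $c_n(0,0)=1$, $c_n(0,j)=0$ for $j\ge1$, and $c_n(1,1)=(3-4n)(1-2n)$. Also
\[
c_n(i,j)\equiv[y^{3i-j}](1-y)^{2i+2j-3-8n}\pmod3.
\]
So $3\mid c_n(2,1)$ if $3\mid n$, and $3\mid c_n(1,0)$ if $n\equiv3\pmod9$.

Put $a_n(0)=0$. Let $a_n(1)=0$ if $n\equiv3\pmod9$, and $a_n(1)=-1$ otherwise. For $j\ge2$, let $a_n(j)=1$ if $3\mid n$, and $a_n(j)=0$ otherwise. With $\nu_3$ the $3$-adic valuation, we claim that
\begin{equation}\label{weights}
2i+\nu_3(c_n(i,j))+a_{3n}(j)\ge3+a_n(i)\qquad(i\ge1,\ j\ge0).
\end{equation}
The bound $\nu_3\ge0$ suffices except in three cases. Two of them are $(i,j)=(1,0)$ with $n\equiv3\pmod9$, and $(i,j)=(2,1)$ with $3\mid n$. Each needs one factor $3$, which we have just found. The third is $(i,j)=(1,1)$. It needs no factor $3$ if $n\equiv1\pmod3$, two if $n\equiv3\pmod9$, and one otherwise. The formula for $c_n(1,1)$ supplies them.

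Let $\Lambda_n$ be the set of series $Gu^n\sum_{j\ge1}b_js^j$ with $b_j\in3^{a_n(j)}\Z_3$. As $s=3t$, we have $\Lambda_n\subset\Z_3((q))$. By \eqref{U3} and \eqref{weights},
\[
U(Gu^{3n})-Gu^n\in27\Lambda_n,\qquad U\Lambda_{3n}\subseteq27\Lambda_n .
\]
Hence $U^r(Gu^{x3^r})\equiv U^{r-1}(Gu^{x3^{r-1}})\pmod{3^{3r}}$. The coefficient of $q^{m-x}$ gives \eqref{Zcong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p=2$]
Let $\cA$ be the $2$-adic completion of $\Z_2((q))^2$, with $U$, $V$, $D$ acting on each component. We identify a form $f$ with the pair $(f,f|W_3)$. For $w=4,-2$, let $\cN_w$ be the closure of the weakly holomorphic forms of weight $w$ on $\Gamma_0(3)$ which lie in $\cA$. Define $\cN_w'$ in the same way for $(\Gamma,\chi)$.

The modules $\cN_4'$ and $\cN_{-2}'$ have topological bases $Gt^j$ and $F^{-1}t^j$, with $j\in\Z$. For $\cN_4$ and $\cN_{-2}$, bases are
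\[
\Bigl(\sum_{a,b\in\Z}q^{a^2+ab+b^2}\Bigr)\Bigl(\frac{\eta_1^9}{\eta_3^3}\Bigr)^{\pm1}\Bigl(\frac{\eta_3}{\eta_1}\Bigr)^{12j}.
\]
For both groups, the components have orders $(j,1-j)$ in weight $4$ and $(j,-1-j)$ in weight $-2$. Their leading coefficients are powers of $3$ up to sign. Consequently
\begin{equation}\label{split2}
\cA=\cN_4\oplus(q\Z_2[[q]])^2=\cN_{-2}\oplus\Z_2[[q]]^2,
\end{equation}
and the same holds for $\cN_4'$ and $\cN_{-2}'$.

We first show that on $\cN_4$ we have $V=\Phi+D^3K$, for continuous linear maps $\Phi:\cN_4\to\cN_4$ and $K:\cN_4\to\cA$. Let $l\ge1$ be odd. Let $h\in\cN_{-2}$ have polar part $-l^{-3}q^{-l}$ in one component and none in the other. The Hecke operators $T_{2^i}=\sum_{j=0}^i8^jV^jU^{i-j}$ commute with $W_3$, so
\[
f_i:=8^{-i}T_{2^i}D^3h=\sum_{j=0}^iV^{i-j}D^3U^jh
\]
lies in $\cN_4$. Its only term of nonpositive degree is $q^{-2^il}$, and
\[
Vf_i=f_{i+1}-D^3U^{i+1}h.
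\]
By \eqref{split2}, these forms make up a topological basis of $\cN_4$, together with $(81E_4(3\tau)-E_4(\tau))/80$ and its image under $W_3$. The last two satisfy $f-Vf\in D^3\cA$, because $(E_4-VE_4)/240=\sum_{2\nmid e}d^3q^{de}$. This defines $\Phi$ and $K$.

Next, $\iota f=f-f|W_2=f-4Vf$ maps $\cN_4$ to $\cN_4'$. It is the identity modulo $4$, so it is bijective by \eqref{split2}. Since $\iota=(1-4\Phi)-4D^3K$ and $1-4\Phi$ is invertible, we have $\cN_4\subseteq\cN_4'+D^3\cA$. Using $8VD^3=D^3V$, we find
\[
2V\iota f=2V(1-4\Phi)f-D^3VKf\in\cN_4+D^3\cA.
\]
Thus $2V\cN_4'\subseteq\cN_4'+D^3\cA$.

Let $N=2n$. We have $\cA=\cN_{-2}'+u^N\Z_2[[q]]^2$ and $D^3\cN_{-2}'\subseteq\cN_4'$. So we can write
\[
2Gu^N-2V(Gu^n)=D^3(hu^N)-Ru^N,\qquad h\in\Z_2[[q]]^2,\quad R\in\cN_4'.
\]
The left side lies in $u^N(q\Z_2[[q]])^2$. Hence $R$ has no polar part, and its constant terms are divisible by $N^3$. By \eqref{split2}, $R\equiv0\pmod{N^3}$. Extracting coefficients as in \eqref{coef}, we see that twice the difference of the two sides of \eqref{Zcong} is divisible by $2^{3r}$.
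\end{proof}

\section{Two further sequences}

Proposition \ref{key} is not confined to the sporadic sequences. Our first example has $k=4$.

\begin{theorem}
Let $C(n)=\sum_{j=0}^n\binom{2j}j^3\binom{2n-2j}{n-j}^3$. For primes $p\ge7$ and $m,r\ge1$,
\[
C(mp^r)\equiv C(mp^{r-1})\pmod{p^{5r}}.
\]
\end{theorem}

\begin{proof}
Take Ramanujan's parametrization of the numbers $\binom{2n}n^3$ \cite[Theorem 4.1]{cooper2}, replace $q$ by $-q$, and square. This gives $\eta_1^{16}/\eta_2^8=\sum(-1)^nC(n)t^n$ with $t=(\eta_2/\eta_1)^{24}$. The form on the left vanishes at the cusp $0$, and $S_6(\Gamma_0(2))=0$. So Corollary \ref{typeI} applies with $\Gamma=\Gamma'=\Gamma_0(2)$ and $L=4$.
\end{proof}

The second example is Cooper's sequence of level $11$, defined by $T(0)=1$ and
\begin{multline*}
(n+1)^3T(n+1)=2(2n+1)(5n^2+5n+2)T(n)\\
-8n(7n^2+1)T(n-1)+22n(2n-1)(n-1)T(n-2).
\end{multline*}
Cooper \cite{cooper2} conjectured that $T(pn)\equiv T(n)\pmod{p^2}$ holds for all $n$ when $p=2$, $59$ or $5581$, and for no other prime below $10^4$.

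\begin{theorem}\label{eleven}
For primes $p\ge7$ with $p\ne11$, and all $n\ge1$,
\[
T(pn)\equiv T(n)+n\bigl(T(p)-T(1)\bigr)T(n-1)\pmod{p^2n}.
\]
In particular, $T(pn)\equiv T(n)\pmod{p^2}$ holds for all $n$ if and only if it holds for $n=1$.
\end{theorem}

\begin{proof}
By \cite[Section 5]{cooper2}, we have $F=\bigl(\sum q^{a^2+ab+3b^2}\bigr)^2$, $t=\eta_1^2\eta_{11}^2/F$ and
\[
(Dt/t)^2=F^2(1-20t+56t^2-44t^3).
\]
Here $t$ is a Hauptmodul for the extension $\Gamma$ of $\Gamma_0(11)$ by $W_{11}$, and $\chi(W_{11})=-1$. The two-dimensional space $S_4(\Gamma_0(11))$ is spanned by the invariant forms $tF^2$ and $t^2F^2$. So $(t,G)$ is admissible of type II, and $p$ is good.

The zeros of $G$ are simple. They lie over $t=\infty$ and over the roots of the cubic, where $t$ has ramification index $2$. Hence $R=(\rho_1t+\rho_2t^2)G$ in Proposition \ref{key}(ii), and \eqref{id} gives
\[
T(N)-T(n)\equiv-N\bigl(\rho_1T(N-1)+\rho_2T(N-2)\bigr)\pmod{N^2}.
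\]
Beukers, Tsai and Ye \cite{bty} proved the Lucas congruences for $T$. They give $T(N-j)\equiv T(p-j)T(n-1)\pmod p$ for $j=1,2$. So $T(N)-T(n)\equiv\rho NT(n-1)\pmod{pN}$, with $\rho$ independent of $n$. The case $n=1$ determines $\rho$ modulo $p$.
\end{proof}

Since $F\equiv1\pmod4$, we have $4\mid T(n)$ for $n\ge1$, which settles $p=2$. Theorem \ref{eleven} reduces the rest of Cooper's conjecture to finitely many congruences, of the kind on which he based it. We have not repeated his computations.

\end{document}
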